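\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bsl}{\backslash}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
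\numberwithin{equation}{section}

\title[Mixing of all orders for Hecke points]{Mixing of all orders for Hecke points and the middle of a continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sublattices of $\Z^N$ with prescribed elementary divisors, in general position and rescaled by any finite number of diagonal matrices, are jointly equidistributed in the space of unimodular lattices. The range of diagonal matrices is optimal. The only arithmetic assumption is that a positive proportion of the sublattices are in general position. This gives multiple equidistribution for rational points with a single denominator on expanding horospheres. In dimension two we go further: for prime $q$, the middle of the continued fraction of $a/q$ is asymptotically independent of arbitrary statistics of its two ends, taken together. The proofs rest on the classification of joinings of higher rank actions and do not give a rate.
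\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Many limit theorems in Diophantine approximation come from the fact that a random point on a horosphere, observed at several well separated times along a diagonal flow, produces almost independent lattices.
For the Haar measure on the horosphere, this multiple equidistribution was established by Bj\"orklund and Gorodnik \cite{BG}.
The purpose of this paper is to settle the corresponding problem for the rational points with a single denominator $q$, and more generally for Hecke points.

The orbit of such a point leaves every compact set after a time of order $\log q$, and in the middle of its life it passes through a Hecke point.
Equidistribution at that moment is a theorem of Clozel, Oh and Ullmo \cite{COU}.
The moment of departure was studied by Einsiedler, Mozes, Shah and Shapira \cite{EMSS}, and the average over the whole orbit by David and Shapira \cite{DS1,DS2}.
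Less is known about several times at once.
On the modular surface, the first half of the orbit of $a/q$ is governed by the real number $a/q$ and the second half by $\bar a/q$, where $a\bar a\equiv1\pmod q$.
Expansion in $\SL_2(\Z/q\Z)$ shows that the two halves become independent once a window around the middle has been removed.
This was exploited by Moshchevitin, Murphy and Shkredov \cite{MMS}, and was recently proved with a power saving for all moduli by Kim and Lee \cite[Theorem D]{KL} on the way to their central limit theorems.
These estimates say nothing about the window.
Einsiedler, Luethi and Shah \cite{ELS} were able to include the middle, but only together with the two extreme points $a/q$ and $\bar a/q$ on the circle.
As far as we know, the problem was open already for the three points $a/q+iq^{-\alpha}$ with $\alpha=\frac9{10},1,\frac{11}{10}$ and $q$ prime.
We now state our main result, which covers any number of times in any dimension.

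For $N\ge2$, let $G=\SL_N(\R)$ and $\Gamma=\SL_N(\Z)$.
We identify $X=\Gamma\bsl G$ with the space of unimodular lattices of row vectors through $\Gamma g\mapsto\Z^Ng$, and write $m_X$ for its invariant probability measure.
A \emph{type} is a matrix
\begin{equation}
Q=\diag(q_1,\dots,q_N),\qquad 1=q_1\mid q_2\mid\dots\mid q_N=q,
\end{equation}
with positive integer diagonal entries. Its Hecke orbit is the finite set
\begin{equation}
\cL_Q=\{\Z^NQ\gamma\,:\,\gamma\in\Gamma\}.
\end{equation}
We say that $\Lambda\in\cL_Q$ is in \emph{general position} if, for every non-empty $I\subset\{1,\dots,N\}$, the projection of $\Lambda$ to $\Z^I$ has the least possible index, namely $q_1\cdots q_{|I|}$.
Let $\cL_Q^*$ be the set of these lattices.

A \emph{time} is a vector $t\in\R^N$ with $t_1+\dots+t_N=\log\det Q$. We put
\begin{equation}
D(t)=\diag(e^{-t_1},\dots,e^{-t_N}),\qquad x_\Lambda(t)=\Lambda D(t)\in X,
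\end{equation}
and
\begin{equation}
\dep(t)=\min_{0<|I|<N}\Big(\sum_{i\in I}t_i-\log(q_1\cdots q_{|I|})\Big).
\end{equation}
The times of non-negative depth form the convex hull of the permutations of $(\log q_1,\dots,\log q_N)$. The usual Hecke points correspond to the centre of this polytope.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $k\ge1$, $c>0$ and $\epsilon>0$, and let $f$ be a bounded continuous function on $X^k$. There exists $L>0$ such that, for every type $Q$ with $\#\cL_Q^*\ge c\,\#\cL_Q$ and all times $t^{(1)},\dots,t^{(k)}$ satisfying
\begin{equation}\label{e:range}
\dep(t^{(i)})\ge L\quad\text{for all }i,\qquad \|t^{(i)}-t^{(j)}\|\ge L\quad\text{for all }i\ne j,
\end{equation}
we have
\begin{equation}
\bigg|\frac1{\#\cL_Q^*}\sum_{\Lambda\in\cL_Q^*}f\big(x_\Lambda(t^{(1)}),\dots,x_\Lambda(t^{(k)})\big)-\int_{X^k}f\,dm_X^{\otimes k}\bigg|<\epsilon.
\end{equation}
\end{theorem}

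\begin{remark}
Neither condition in \eqref{e:range} can be relaxed.
If $\dep(t)\le C$, then $x_\Lambda(t)$ meets a proper non-zero coordinate subspace in a lattice of covolume at most $e^C$, which confines it to a closed null subset of $X$.
If $\|t-t'\|\le C$, then $(x_\Lambda(t),x_\Lambda(t'))$ is confined to a closed null subset of $X^2$.
\end{remark}

\begin{remark}
If $q$ is a power of a prime $p$, then $\#\cL_Q^*/\#\cL_Q=1+O_N(1/p)$ by Lemma~\ref{lem:density}. As $p\to\infty$, the theorem therefore applies to the full Hecke orbit.
Our method does not reach sequences of moduli with $\varphi(q)/q\to0$, and it gives no bound for $L$.
\end{remark}

The type $\diag(1,\dots,1,q)$ gives the following statement about rational points.

\begin{corollary}\label{cor:rational}
Fix $d,k\ge1$ and $c>0$, and let $q\to\infty$ subject to $\varphi(q)\ge cq$.
Let $s^{(1)},\dots,s^{(k)}$ be points of the simplex $\{s\in\R_{\ge0}^d:s_1+\dots+s_d\le\log q\}$ whose distances from one another and from the boundary tend to infinity.
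If the column vector $r$ is uniformly distributed in $((\Z/q\Z)^\times)^d$, then the joint law of the $k$ points
\begin{equation}\label{e:rational}
\Gamma\bpm I_d&r/q\\0&1\epm\diag(e^{-s_1},\dots,e^{-s_d},e^{s_1+\dots+s_d}),\qquad s=s^{(1)},\dots,s^{(k)},
\end{equation}
converges to $m_X^{\otimes k}$, where $N=d+1$.
\end{corollary}

For $d=1$, this says that the points $a/q+iy_1,\dots,a/q+iy_k$ are jointly equidistributed on the modular surface whenever all the ratios of consecutive terms in $1,y_1,\dots,y_k,q^{-2}$ tend to infinity.
In this case we can replace the finitely many observations on either side of the middle by arbitrary ones.
Write $\Lambda_a=\Z(1,a)+\Z(0,q)$, and $\E F$ for the mean of a function $F$ on $\Z/q\Z$.

\begin{theorem}\label{thm:middle}
Let $N=2$ and let $q\to\infty$ through the primes. Let $F_1,F_2\colon\Z/q\Z\to\C$ be functions, depending on $q$, such that $|F_i|\le1$ and
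\begin{equation}\label{e:slow}
\frac1q\sum_{a\bmod q}|F_i(a+1)-F_i(a)|\longrightarrow0\qquad(i=1,2).
\end{equation}
Then, for every bounded continuous function $f$ on $X$,
\begin{equation}
\frac1{q-1}\sum_{a\not\equiv0\bmod q}F_1(a)\,f(q^{-1/2}\Lambda_a)\,F_2(\bar a)=\E F_1\cdot\int_Xf\,dm_X\cdot\E F_2+o(1).
\end{equation}
\end{theorem}

No rate is required in \eqref{e:slow}. The case $f=1$ is the known independence of the two halves, which is an input to our proof.

Both theorems have consequences for continued fractions.
Let $a/q=[0;a_1,\dots,a_m]$ with $a_m\ge2$, let $\len(a/q)=m$, and let $r_0,r_1,\dots,r_m$ be the denominators of the convergents.
For $1\le R<q$, the partial quotient \emph{at height $R$} is $A_R(a/q)=a_{n+1}$, where $r_n\le R<r_{n+1}$.
For a Lebesgue-random real number, limit laws as $R\to\infty$ for quantities of this kind are due to Sinai and Ulcigrai \cite{SU}.

\begin{corollary}\label{cor:cf}
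Let $a$ be uniformly distributed among the integers in $[1,q]$ coprime to $q$.
\begin{enumerate}
\item[(i)] Suppose that $\varphi(q)\ge cq$ for a fixed $c>0$ and that $R_1,R_2/R_1,\dots,R_k/R_{k-1}$ and $q/R_k$ tend to infinity. Then $A_{R_1}(a/q),\dots,A_{R_k}(a/q)$ converge jointly in law to independent, identically distributed random variables.
\item[(ii)] As $q\to\infty$ through the primes, the law of
\begin{equation}
\bigg(\frac{\len(a/q)-\frac{12\log2}{\pi^2}\log q}{\sqrt{\log q}},\;q^{-1/2}\Lambda_a\bigg)
\end{equation}
converges to the product of a centred Gaussian law and $m_X$.
\end{enumerate}
\end{corollary}

The Gaussian law of the first coordinate in (ii) is the theorem of Kim and Lee \cite[Theorem A]{KL}. What is new is that it survives conditioning on the middle of the expansion, although both halves contribute to the fluctuations.

Our strategy is based on the rigidity of joinings, as follows.
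\begin{itemize}
\item In \S\ref{sec:position} and \S\ref{sec:joinings} we lift the problem to an $S$-arithmetic space, where two primes not dividing $q$ provide a $\Z^2$-symmetry. This device is taken from \cite{ELS}. As in the work of Blomer and Michel \cite{BM}, the joinings theorem of Einsiedler and Lindenstrauss \cite{EL} leaves only one obstruction: two of the lattices could be commensurable after a diagonal rescaling.
\item In \S\ref{sec:main} we remove this obstruction, which is the main new step. If it occurred with positive probability, the pigeonhole principle would produce such a coincidence between two translates of the orbit. An explicit element of $\SL_N(\Z[1/p])$ moves these two translates in opposite directions, and this contradicts the finiteness of the measure. No exponential sums or expansion estimates are needed.
\item In \S\ref{sec:app} we prove Theorem~\ref{thm:middle}. Three factors that are independent in pairs are shown to be jointly independent, by an argument from the theory of joinings that goes back to del Junco and Rudolph \cite{dJR} and Ryzhikov \cite{Ry}.
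\end{itemize}

\section{Lattices in general position}\label{sec:position}
Every $\Lambda\in\cL_Q$ contains $q\Z^N$, so the transitive action of $\Gamma$ on $\cL_Q$ factors through $\SL_N(\Z/q\Z)$.
We first estimate the proportion of lattices in general position.

\begin{lemma}\label{lem:density}
For every type $Q$,
\begin{equation}\label{e:density}
\prod_{p\mid q}\max\Big(0,1-\frac{2^N}{p-1}\Big)\le\frac{\#\cL_Q^*}{\#\cL_Q}\le\prod_{p\mid q}\frac p{p+1}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\Lambda=\Z^NQ\gamma$, with $\gamma$ uniformly distributed modulo $q$. Its reductions modulo the primes $p\mid q$ are independent.
For $|I|=r<N$, let $\gamma_I$ be the minor of $\gamma$ on the first $r$ rows and the columns in $I$.
The first $r$ rows span a uniformly distributed $r$-dimensional subspace of $\mathbb F_p^N$. The probability that $p\nmid\gamma_I$ is therefore $p^{r(N-r)}$ divided by the number of such subspaces, and it lies between $1-\frac1{p-1}$ and $\frac p{p+1}$.

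The index of the projection of $\Lambda$ to $\Z^I$ is the greatest common divisor of the $r\times r$ minors of $Q\gamma$ with columns in $I$.
It is a multiple of $q_1\cdots q_r$, and it divides both $q^r$ and $q_1\cdots q_r\gamma_I$.
Hence $\Lambda$ is in general position if all the $\gamma_I$ are coprime to $q$, which gives the lower bound.

Conversely, let $p\mid q$ and let $r$ be the number of $q_i$ not divisible by $p$, so that $0<r<N$.
The image of $\Lambda$ in $\mathbb F_p^N$ is spanned by the first $r$ rows of $\gamma$.
If $\Lambda$ is in general position, its projection to the first $r$ coordinates has index prime to $p$, so $p\nmid\gamma_{\{1,\dots,r\}}$. This gives the upper bound.
\end{proof}

Let $U$ be the group of upper triangular unipotent matrices, and put
\begin{equation}
\cB_Q=\{\Z^NQu\,:\,u\in U(\Z)\}.
\end{equation}

\begin{lemma}\label{lem:cell}
We have $\cL_Q^*\subset\cB_Q\subset\cL_Q$.
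\end{lemma}
\begin{proof}
Let $\Lambda\in\cL_Q^*$ and choose an upper triangular basis matrix $B=(b_{ij})$ of $\Lambda$ with positive diagonal.
The projection of $\Lambda$ to the first $r$ coordinates has index $b_{11}\cdots b_{rr}$, so $b_{rr}=q_r$ for all $r$.
As $B\in\Gamma Q\Gamma$, every $r\times r$ minor of $B$ is divisible by $q_1\cdots q_r$.
For $j\ge r$, the minor on the rows $1,\dots,r$ and the columns $1,\dots,r-1,j$ equals $q_1\cdots q_{r-1}b_{rj}$.
Thus $q_r\mid b_{rj}$, that is, $Q^{-1}B\in U(\Z)$.
\end{proof}

Let $p_1,p_2$ be distinct primes not dividing $q$, and put $\cO=\Z[1/p_1p_2]$ and $\Gamma_S=\SL_N(\cO)$.
For $\Lambda\in\cL_Q$ and $\gamma\in\Gamma_S$, define
\begin{equation}
\Lambda*\gamma=\Z^N\cap(\cO\Lambda)\gamma.
\end{equation}

\begin{lemma}\label{lem:action}
This defines an action of $\Gamma_S$ on $\cL_Q$ which extends that of $\Gamma$.
The set $\cL_Q^*$ is preserved by diagonal matrices and signed permutation matrices in $\Gamma_S$, and $\cB_Q$ is an orbit of $U(\cO)$.
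If $e$ is a positive integer such that $e\gamma$ and $e\gamma^{-1}$ are integral, then
\begin{equation}\label{e:comm}
e\Lambda\gamma\subset\Lambda*\gamma\subset e^{-1}\Lambda\gamma.
\end{equation}
\end{lemma}
\begin{proof}
We have $\cO/q\cO=\Z/q\Z$ and $\Z^N\cap\cO\Lambda=\Lambda$.
Hence $\Lambda*\gamma=\Lambda\gamma_0$ for any $\gamma_0\in\Gamma$ congruent to $\gamma$ modulo $q$.
This gives the action and the assertion about $\cB_Q$.
The projections of $\Lambda$ contain $q\Z^I$, so their indices can be computed modulo $q$. They are unchanged by diagon.al matrices and are permuted by signed permutation matrices.
Finally, $e\Lambda\gamma\subset\Z^N\cap(\cO\Lambda)\gamma$ and $e(\Lambda*\gamma)\gamma^{-1}\subset\Z^N\cap\cO\Lambda$, which is \eqref{e:comm}.
\end{proof}

We end this section by deducing the statement about rational points from the main theorem.

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
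Take $Q=\diag(1,\dots,1,q)$.
The members of $\cL_Q$ are the lattices $\{h\in\Z^N:h\cdot v\equiv0\pmod q\}$, where $v$ is a primitive vector modulo $q$, taken up to multiplication by a unit. This is the correspondence between primitive vectors and Hecke cosets in \cite[\S2]{EHL}, and it gives $\#\cL_Q\le q^N/\varphi(q)$.

The projection which forgets the $i$th coordinate has index $\gcd(v_i,q)$.
General position therefore means that all the $v_i$ are units, and $\cL_Q^*$ consists of the $\varphi(q)^d$ lattices with basis matrix $\left(\begin{smallmatrix}I_d&r\\0&q\end{smallmatrix}\right)$, where the entries of $r$ are units modulo $q$.
In particular, $\#\cL_Q^*\ge c^N\#\cL_Q$.
The point \eqref{e:rational} is $x_\Lambda(t)$ for $t=(s,\log q-\sum_is_i)$, and $\dep(t)=\min_it_i$.
Theorem~\ref{thm:main} now applies.
\end{proof}

\section{Joinings on an $S$-arithmetic extension}\label{sec:joinings}
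Let $S=\{\infty,p_1,p_2\}$, $\Q_f=\Q_{p_1}\times\Q_{p_2}$, $\Z_f=\Z_{p_1}\times\Z_{p_2}$ and $\Q_S=\R\times\Q_f$.
We embed $\Gamma_S$ diagonally in $G_S=\SL_N(\Q_S)=G\times\SL_N(\Q_f)$ and set
\begin{equation}
Y=\Gamma_S\bsl G_S,
\end{equation}
with invariant probability measure $m_Y$.
Let $K=\SL_N(\Z_f)$, and let $M$ be the group of diagonal matrices in $K$.
By strong approximation, $Y/K=X$. The resulting proper map $\pi\colon Y\to X$ sends $\Gamma_S(g,g_f)$ to a lattice with rational span $\Q^Ng$, and this lattice is $\Z^Ng$ if $g_f\in K$.

Strong approximation also shows that each of the three factors of $G_S$ acts ergodically on $Y$.
By the Howe--Moore theorem \cite{HM}, it follows that
\begin{equation}\label{e:HM}
\text{every $z\in G_S$ with $z^n\to\infty$ acts mixingly on $(Y,m_Y)$.}
\end{equation}

Given $\Lambda\in\cL_Q$, choose a basis matrix $B$ of $\Lambda$ with $\det B=\det Q$ and put
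\begin{equation}
y_\Lambda(t)=\Gamma_S\big(BD(t),BQ^{-1}\big)\in Y.
\end{equation}
This does not depend on $B$, and $\pi(y_\Lambda(t))=x_\Lambda(t)$ because $BQ^{-1}\in K$.

\begin{lemma}\label{lem:lift}
For every $\gamma\in\Gamma_S$,
\begin{equation}\label{e:lift}
y_{\Lambda*\gamma}(t)=y_\Lambda(t)\big(D(t)^{-1}\gamma D(t),\,Q\gamma Q^{-1}\big).
\end{equation}
If $w\in\Gamma$ is a signed permutation matrix and $t^w$ is defined by $D(t^w)=wD(t)w^{-1}$, then
\begin{equation}\label{e:weyl}
y_{\Lambda w}(t)=y_\Lambda(t^w)\,m_w\,(w,w),\qquad m_w=QwQ^{-1}w^{-1}\in M.
\end{equation}
\end{lemma}
\begin{proof}
Let $B'$ be a basis matrix of $\Lambda*\gamma$ with determinant $\det Q$.
Both $B'$ and $B\gamma$ are bases of the $\cO$-module $(\cO\Lambda)\gamma$, and they have the same determinant. Hence $B'\in\Gamma_SB\gamma$, which gives \eqref{e:lift}.
For \eqref{e:weyl}, use the basis matrix $Bw$.
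\end{proof}

We now choose a rank two action. Define
\begin{equation}
\omega(\lambda)=\diag\big(\lambda,\lambda^2,\dots,\lambda^{N-1},\lambda^{-N(N-1)/2}\big).
\end{equation}
The exponents are distinct, and for $N\ge3$ they do not form a set symmetric about $0$.
Let $A\cong\Z^2$ be the subgroup of $G_S$ consisting of the elements
\begin{equation}
\big(\omega(p_1^{n_1}p_2^{n_2}),\,\omega(p_1^{n_1}),\,\omega(p_2^{n_2})\big),\qquad(n_1,n_2)\in\Z^2.
\end{equation}
Each of them differs from the diagonal image of $\omega(p_1^{n_1}p_2^{n_2})\in\Gamma_S$ by an element of $M$.
By a \emph{joining} on $Y^k$ we mean a probability measure which is invariant under the diagonal action of $A$ and whose $k$ marginals equal $m_Y$.

The parametrisation of $A$ is proper, its real eigenvalues are positive and its $p_i$-adic eigenvalues are powers of $p_i$. It is therefore of class $\mathcal A'$ in the terminology of \cite{EL}, and $Y$ is saturated by unipotents.
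The following is thus a special case of \cite[Theorem 1.4 and Corollary 1.5]{EL}.

\begin{theorem}[Einsiedler--Lindenstrauss]\label{thm:EL}
\leavevmode
\begin{enumerate}
\item[(i)] Every ergodic joining on $Y^2$ is the homogeneous probability measure on an orbit $(\Gamma_S\times\Gamma_S)Hg$, where $g\in G_S\times G_S$ and $H$ has finite index in $\mathbf H(\Q_S)$ for some $\Q$-subgroup $\mathbf H$ of $\SL_N\times\SL_N$.
\item[(ii)] If all the projections of a joining on $Y^k$ to pairs of factors equal $m_Y^{\otimes2}$, then the joining is $m_Y^{\otimes k}$.
\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{EL} for ergodic joinings. The general case follows because $m_Y$ and $m_Y^{\otimes2}$ are ergodic by \eqref{e:HM}, so that almost every ergodic component inherits the hypothesis.

Next we describe the exceptional joinings in (i) in terms of $X$ alone.

\begin{definition}
For $x,x'\in X$, write $x\sim x'$ if $\Q x'=(\Q x)\tau$ for some diagonal $\tau\in\GL_N(\R)$.
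Call $x$ \emph{generic} if every non-scalar $b\in\GL_N(\R)$ with $(\Q x)b=\Q x$ has all its off-diagonal entries non-zero.
Let
\begin{equation}
\cR=\{(x,x')\in X^2\,:\,x\text{ is generic and }x\sim x'\}.
\end{equation}
\end{definition}

The relation $\sim$ is an equivalence relation, and it preserves genericity.
Almost every $x=\Z^Ng$ is generic. Indeed, the matrices $b$ in question are the $g^{-1}\delta g$ with $\delta\in\GL_N(\Q)$ non-scalar, and each off-diagonal entry of $g^{-1}\delta g$ is a non-zero polynomial function on $G$.
The graph of $\sim$ is $\sigma$-compact, so $\cR$ is a Borel set.
For $(x,x')\in\cR$, genericity shows that $\tau$ is unique up to a scalar.

\begin{lemma}\label{lem:graph}
If $\mu$ is an ergodic joining on $Y^2$ other than $m_Y^{\otimes2}$, then its image in $X^2$ gives full mass to $\cR$.
\end{lemma}
\begin{proof}
Take $\mathbf H$, $H$ and $g$ as in Theorem~\ref{thm:EL}(i), and let $(g_1,g_2)\in G\times G$ be the real component of $g$.
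Both projections of $\mathbf H$ to $\SL_N$ are onto, since otherwise a marginal of $\mu$ would be carried by a null set.
The Lie algebra $\mathfrak h$ of $\mathbf H$ is therefore either $\mathfrak{sl}_N\oplus\mathfrak{sl}_N$ or the graph of an automorphism $\theta$ of $\mathfrak{sl}_N(\Q)$.

Let $\mathfrak s$ be the Lie algebra of the stabiliser of $\mu$ in $G\times G$. It contains $\Ad(g_1^{-1},g_2^{-1})\mathfrak h_\R$.
It is not the whole Lie algebra: as $G$ acts ergodically on $Y$, a joining invariant under $\{1\}\times G$ is the product measure.
Thus $\mathfrak h$ is a graph. The graph of an automorphism of a simple Lie algebra is a maximal subalgebra, so $\mathfrak s$ is the graph of
\begin{equation}
\theta'=\Ad(g_2^{-1})\circ\theta\circ\Ad(g_1).
\end{equation}
Since $A$ preserves $\mu$, it normalises $\mathfrak s$. Hence $\theta'$ commutes with $\Ad(\omega(p_1))$, and so fixes $W=\log\omega(p_1)$.

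There is $\delta\in\GL_N(\Q)$ such that either $\theta(Z)=\delta Z\delta^{-1}$, or $N\ge3$ and $\theta(Z)=-\delta Z^{\mathsf T}\delta^{-1}$.
In the second case, $W$ would be conjugate to $-W$, contrary to our choice of $\omega$.
So we are in the first case, and $\tau=g_2^{-1}\delta g_1$ commutes with $W$. It follows that $\tau$ is diagonal.

Finally, every $(h_1,h_2)\in\mathbf H(\R)$ normalises $\mathfrak h_\R$, whence $h_2=\zeta\delta h_1\delta^{-1}$ for a real scalar $\zeta$. Therefore
\begin{equation}
\Q^Nh_2g_2=(\Q^Nh_1g_1)\,\zeta\tau^{-1}.
\end{equation}
This shows that $\pi(y)\sim\pi(y')$ for $\mu$-almost all $(y,y')$. Also, $\pi(y)$ has law $m_X$ and is thus almost surely generic.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
Throughout this section, $Q$ and the times run through a sequence, whose index we suppress, and $p_1,p_2$ are fixed primes dividing none of the moduli $q$.
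We write $m$ for a Haar-random element of $M$, independent of $\Lambda$.
We denote by $\overline X=X\cup\{\infty\}$ the one-point compactification, on which $G$ acts continuously.

Theorem~\ref{thm:main} follows from the next two propositions, which are proved in the subsections below.

\begin{proposition}\label{prop:one}
Suppose that $\dep(t)\to\infty$.
\begin{enumerate}
\item[(i)] If $t_1\le\dots\le t_N$ and $\Lambda$ is uniformly distributed in $\cB_Q$, then the law of $y_\Lambda(t)$ converges to $m_Y$.
\item[(ii)] If $\#\cL_Q^*\ge c\,\#\cL_Q$ and $\Lambda$ is uniformly distributed in $\cL_Q^*$, then the law of $y_\Lambda(t)m$ converges to $m_Y$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:two}
Suppose that $\|t-t'\|\to\infty$, and let $\Lambda$ be uniformly distributed in $\cL_Q$. Then every limit on $\overline X^2$ of the laws of $(x_\Lambda(t),x_\Lambda(t'))$ gives mass zero to $\cR$.
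\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $c$, $\epsilon$ and $f$, and take a sequence of counterexamples with $L\to\infty$.
Since $\sum_p1/p$ diverges, the upper bound in \eqref{e:density} provides two primes not dividing $q$ which are bounded in terms of $c$.
After passing to a subsequence, they are fixed primes $p_1,p_2$.

Let $\Lambda$ be uniformly distributed in $\cL_Q^*$, and consider the law of
\begin{equation}
\big(y_\Lambda(t^{(1)})m,\dots,y_\Lambda(t^{(k)})m\big)\in Y^k.
\end{equation}
By Lemma~\ref{lem:action} and \eqref{e:lift}, it is invariant under the diagonal matrices in $\Gamma_S$. It is also invariant under $M$, and hence under $A$.
By Proposition~\ref{prop:one}(ii), a further subsequence converges to a joining $\mu$.

Let $\mu'$ be the projection of $\mu$ to two of the factors.
Along a subsequence, the image of $\mu'$ in $X^2$ is at most $c^{-1}$ times a limit of the kind considered in Proposition~\ref{prop:two}. It therefore gives mass zero to $\cR$.
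Almost every ergodic component of $\mu'$ is a joining, so Lemma~\ref{lem:graph} implies that $\mu'=m_Y^{\otimes2}$.
Theorem~\ref{thm:EL}(ii) now gives $\mu=m_Y^{\otimes k}$.
Projecting to $X^k$, we obtain a contradiction.
\end{proof}

\subsection{A single time}
We use the following case of a theorem of Mohammadi and Salehi Golsefidy \cite{MSG}; see also \cite{DKL}.

\begin{theorem}\label{thm:horo}
Let $\alpha=\diag(\alpha_1,\dots,\alpha_N)\in G$ run through a sequence of matrices with positive diagonal entries such that $\alpha_{r+1}\cdots\alpha_N\to\infty$ for every $1\le r<N$.
Then the $U(\R)$-invariant probability measure on $\Gamma\bsl\Gamma U(\R)\alpha$ converges to $m_X$.
\end{theorem}

The passage from a continuous orbit to a discrete one below is in the spirit of Marklof and Str\"ombergsson \cite{MS}.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
(i) Write $D=D(t)$, $U_S=U(\Q_S)$ and $y_0=\Gamma_S(QD,1)$. Let $\beta$ be the law of $y_\Lambda(t)$.
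By Lemma~\ref{lem:action} and \eqref{e:lift}, $\beta$ is the invariant probability measure on the finite orbit $y_0\Delta$, where
\begin{equation}
\Delta=\big\{(D^{-1}\gamma D,\,Q\gamma Q^{-1})\,:\,\gamma\in U(\cO)\big\}.
\end{equation}
Let $C\subset U(\R)$ be the set of matrices whose entries above the diagonal lie in $[0,1)$.
Then $C\times U(\Z_f)$ is a fundamental domain for $U(\cO)\bsl U_S$, and so
\begin{equation}
\Omega=D^{-1}CD\times U(\Z_f)
\end{equation}
is one for $\Delta\bsl U_S$.
Conjugation by $D$ multiplies the $(i,j)$ entry by $e^{t_i-t_j}$, which is at most $1$ for $i<j$.
Hence $\Omega$ lies in the fixed compact set $\Omega_0=\overline C\times U(\Z_f)$.

For a relatively compact set $V\subset U_S$ of Haar measure $|V|>0$, write $\beta_V$ for the average of the translates $\beta u$ over $u\in V$.
As $\beta$ is $\Delta$-invariant, $\beta_\Omega$ is $U_S$-invariant.
Its image in $X$ is the $U(\R)$-invariant probability measure on $\Gamma\bsl\Gamma U(\R)\alpha$, with $\alpha=QD$. We have
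\begin{equation}
\log(\alpha_{r+1}\cdots\alpha_N)=\sum_{i\le r}(t_i-\log q_i)\ge\dep(t),
\end{equation}
so this image converges to $m_X$ by Theorem~\ref{thm:horo}.
Consequently, the measures $\beta_\Omega$ are tight.
For an open subgroup $K'\subset K$, the space $Y/K'$ is a finite cover of $X$.
The image in $Y/K'$ of any limit of the $\beta_\Omega$ is thus absolutely continuous. It is also $U(\R)$-invariant, so it is the Haar measure by \eqref{e:HM}.
As $K'$ is arbitrary,
\begin{equation}\label{e:smoothed}
\beta_\Omega\longrightarrow m_Y.
\end{equation}

Now let $V$ be a compact neighbourhood of the identity in $U_S$, and put $V'=\Omega_0^{-1}V$.
For every $u\in\Omega$ we have $V\subset uV'$. Averaging over $u$ and using the invariance of $\beta_\Omega$, we find that
\begin{equation}\label{e:dominated}
|V|\,\beta_V\le|V'|\,\beta_\Omega.
\end{equation}
In particular, the measures $\beta_V$ are tight, and hence so are the measures $\beta$. Let $\beta^\infty$ be a limit of the latter.

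Write $E_{ij}$ for the matrix units.
The element of $\Delta$ corresponding to $\gamma=1+\lceil e^{t_N-t_1}\rceil E_{1N}$ is central in $U_S$. Its real $(1,N)$ entry lies in $[1,2]$, and its other component lies in $U(\Z_f)$.
Along a subsequence it converges to a central element $z\in U_S$, which preserves $\beta^\infty$ and satisfies $z^n\to\infty$.
Thus $\beta^\infty_V$ is $z$-invariant. It is absolutely continuous with respect to $m_Y$ by \eqref{e:smoothed} and \eqref{e:dominated}, so it equals $m_Y$ by \eqref{e:HM}.
Letting $V$ shrink to the identity gives $\beta^\infty=m_Y$.

(ii) Signed permutation matrices preserve $\cL_Q^*$ and normalise $M$. By \eqref{e:weyl}, we may therefore assume that $t_1\le\dots\le t_N$.
By Lemma~\ref{lem:cell}, the law of $y_\Lambda(t)m$ is at most $c^{-1}$ times the average of $\beta$ over $M$.
It follows from (i) that these laws are tight and that every limit is at most $c^{-1}m_Y$.
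Every limit is $A$-invariant by \eqref{e:lift}, and so equals $m_Y$ by \eqref{e:HM}.
\end{proof}

\subsection{Two distant times}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Suppose that the laws converge to a measure giving mass $\eta>0$ to $\cR$. We pass to subsequences freely.

The coordinates of $t$ and $t'$ have the same sum. Hence there are fixed indices $i\ne j$ such that
\begin{equation}
\sigma=t_i-t_j\qquad\text{and}\qquad\sigma'=t_i'-t_j'
\end{equation}
satisfy $|\sigma-\sigma'|\to\infty$.
Since $\cR$ is symmetric, we may assume that $|\sigma|\ge|\sigma'|$.
Exchanging $i$ and $j$ if necessary, we then have
\begin{equation}
\sigma\to-\infty,\qquad\sigma'-\sigma\to+\infty.
\end{equation}
We may also assume that either $\sigma'$ is bounded above or $\sigma'\to+\infty$.

Put $u(s)=1+sE_{ij}$ and $n=\lceil e^{-\sigma'}\rceil$. For each integer $h\ge0$, define
\begin{equation}
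x_h=\Lambda u(hn)D(t),\qquad x_h'=\Lambda u(hn)D(t').
\end{equation}
As $u(n)$ permutes $\cL_Q$, the process $(x_h,x_h')_{h\ge0}$ is stationary. Moreover,
\begin{equation}\label{e:shear}
x_h=x_0\,u(hne^{\sigma}),\qquad x_h'=x_0'\,u(hne^{\sigma'}).
\end{equation}
By compactness, we may assume that the process converges in law to a stationary process $(z_h,z_h')_{h\ge0}$ with values in $\overline X^2$.

We have $ne^\sigma\le e^{\sigma-\sigma'}+e^\sigma\to0$, so $z_h=z_0$ almost surely for every $h$.
Each of the infinitely many events $\{(z_0,z_h')\in\cR\}$ thus has probability $\eta$, and two of them must meet with positive probability.
Since $\sim$ is an equivalence relation preserving genericity, stationarity gives an integer $h\ge1$ for which
\begin{equation}\label{e:coincidence}
\mathbb P\big((z_0',z_h')\in\cR\big)>0.
\end{equation}
We fix this $h$ and show that \eqref{e:coincidence} is impossible.

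\medskip\noindent
\emph{Case 1: $\sigma'$ is bounded above.}
Then $1\le ne^{\sigma'}\le1+e^{\sigma'}$, and we may assume that $ne^{\sigma'}\to s\ge1$.
By \eqref{e:shear}, $z_h'=z_0'u(hs)$ almost surely.
On the event in \eqref{e:coincidence}, the space $\Q z_0'$ is therefore preserved by $u(hs)\tau^{-1}$ for some diagonal $\tau$.
This matrix is not scalar and its $(j,i)$ entry vanishes, which contradicts the genericity of $z_0'$.

\medskip\noindent
\emph{Case 2: $\sigma'\to+\infty$.}
Now $n=1$ eventually.
Choose a power $\lambda>1$ of $p_1$ such that $\lambda^2-1$ is divisible by the part of $h$ prime to $p_1$.
Then $b=(\lambda-\lambda^{-1})/h$ belongs to $\cO$.
We define $\gamma\in\Gamma_S$ and a diagonal matrix $\delta$ by the following blocks in the ordered coordinates $(i,j)$, extended by the identity:
\begin{equation}
\gamma=\bpm\lambda&0\\b&\lambda^{-1}\epm,\qquad\delta=\bpm\lambda&0\\0&\lambda^{-1}\epm.
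\end{equation}
The point of this choice is the identity
\begin{equation}
u(h)^{-1}\gamma\,u(h)=\bpm\lambda^{-1}&0\\b&\lambda\epm.
\end{equation}
Conjugation by $D(t')$ multiplies the entry $b$ by $e^{-\sigma'}$, so
\begin{equation}\label{e:opposite}
D(t')^{-1}\gamma D(t')\to\delta,\qquad D(t')^{-1}u(h)^{-1}\gamma\,u(h)D(t')\to\delta^{-1}.
\end{equation}

Consider the quadruple
\begin{equation}
\big(\Lambda D(t'),\ \Lambda u(h)D(t'),\ (\Lambda*\gamma)D(t'),\ (\Lambda*\gamma)u(h)D(t')\big).
\end{equation}
We may assume that it converges in law to some $(v_0,v_1,w_0,w_1)\in\overline X^4$.
Since $\gamma$ permutes $\cL_Q$, both $(v_0,v_1)$ and $(w_0,w_1)$ have the law of $(z_0',z_h')$.

Fix $e$ as in \eqref{e:comm}.
By Mahler's criterion, the pairs $(x,x')\in X^2$ with $ex\subset x'\subset e^{-1}x$, together with $(\infty,\infty)$, form a closed subset of $\overline X^2$.
By \eqref{e:comm} and \eqref{e:opposite}, it almost surely contains $(v_0\delta,w_0)$ and $(v_1\delta^{-1},w_1)$.
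Hence, almost surely, $(v_0,v_1)\in X^2$ if and only if $(w_0,w_1)\in X^2$, and in that case
\begin{equation}\label{e:spans}
\Q w_0=(\Q v_0)\delta,\qquad\Q w_1=(\Q v_1)\delta^{-1}.
\end{equation}

For $(x,x')\in\cR$ with $\Q x'=(\Q x)\tau$, put $\rho(x,x')=\log|\tau_{ii}/\tau_{jj}|$.
This is a well-defined Borel function on $\cR$, because $\tau$ is unique up to a scalar.
By \eqref{e:spans}, the events $\{(v_0,v_1)\in\cR\}$ and $\{(w_0,w_1)\in\cR\}$ coincide almost surely. On them, passing from the first pair to the second replaces $\tau$ by $\tau\delta^{-2}$, so that
\begin{equation}
\rho(w_0,w_1)=\rho(v_0,v_1)-4\log\lambda.
\end{equation}
It follows that the finite measure
\begin{equation}
J\longmapsto\mathbb P\big((z_0',z_h')\in\cR,\ \rho(z_0',z_h')\in J\big)
\end{equation}
on $\R$ is invariant under a non-zero translation. It must therefore vanish, which contradicts \eqref{e:coincidence}.
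\end{proof}

\section{An application: the middle of a continued fraction}\label{sec:app}
In this section $N=2$.
To prove Theorem~\ref{thm:middle}, we need a version of Theorem~\ref{thm:EL}(ii) in which two of three factors are arbitrary.
This kind of extension is classical (see \cite{dJR,Ry}), and we include the short proof.

\begin{lemma}\label{lem:three}
Let $A$ act continuously on compact metric spaces $Z_1$ and $Z_2$.
Let $\mu$ be an $A$-invariant probability measure on $Y\times Z_1\times Z_2$ with marginals $m_Y$, $\nu_1$ and $\nu_2$.
If the three coordinates are independent in pairs, then $\mu=m_Y\otimes\nu_1\otimes\nu_2$.
\end{lemma}
\begin{proof}
Let $\mu_{\xi,\eta}$ be the conditional law of the first coordinate given $(\xi,\eta)\in Z_1\times Z_2$.
It is defined, and $A$-equivariant, almost everywhere for $\nu_1\otimes\nu_2$.
By independence in pairs, integrating $\mu_{\xi,\eta}$ in either variable gives $m_Y$, for almost every value of the other.
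Consequently,
\begin{equation}
\int\mu_{\xi,\eta}\otimes\mu_{\xi,\eta'}\otimes\mu_{\xi',\eta}\otimes\mu_{\xi',\eta'}\;d\nu_1(\xi)\,d\nu_1(\xi')\,d\nu_2(\eta)\,d\nu_2(\eta')
\end{equation}
is a joining on $Y^4$ whose projections to pairs of factors all equal $m_Y^{\otimes2}$.
By Theorem~\ref{thm:EL}(ii), it is $m_Y^{\otimes4}$.

Let $f$ be a bounded real Borel function on $Y$ with mean zero, and put $\Phi(\xi,\eta)=\mu_{\xi,\eta}(f)$. Integrating $f^{\otimes4}$, we obtain
\begin{equation}
\iint\Big(\int\Phi(\xi,\eta)\Phi(\xi',\eta)\,d\nu_2(\eta)\Big)^2d\nu_1(\xi)\,d\nu_1(\xi')=0.
\end{equation}
The integral operator $T$ with kernel $\Phi$ thus satisfies $TT^*=0$. Hence $\Phi=0$ almost everywhere, which proves the lemma.
\end{proof}

The independence of the two ends comes from the following estimate of Shkredov \cite[Theorem 3]{Sh}, restated in \cite[\S2]{Sh2}. It is proved by the method of Bourgain and Gamburd.

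\begin{theorem}\label{thm:Sh}
There are absolute constants $\kappa,\kappa',H_0>0$ with the following property.
Let $q$ be a prime, let $H$ be an integer with $H_0\le H\le q^{\kappa'}$, and let $P\subset\{1,\dots,H\}^2$ satisfy $\#P\ge H^{3/2}$.
For all $B_1,B_2\subset\Z/q\Z$, the number of solutions to
\begin{equation}
(b_1+h_1)(b_2+h_2)\equiv-1\pmod q,\qquad b_i\in B_i,\quad(h_1,h_2)\in P,
\end{equation}
is
\begin{equation}
q^{-1}\,\#P\,\#B_1\,\#B_2+O\big((\#P)^{1-\kappa}\sqrt{\#B_1\,\#B_2}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Take $p_1=2$, $p_2=3$, $Q=\diag(1,q)$ and $t=(\frac12\log q,\frac12\log q)$, and write $y_a=y_{\Lambda_a}(t)$.
Then $\cB_Q=\{\Lambda_a:a\in\Z/q\Z\}$ and $\pi(y_a)=q^{-1/2}\Lambda_a$.
Let $Z$ be the compact space of maps from $\Z^2$ to the closed unit disc, on which $A\cong\Z^2$ acts by shifts.
For $n\in\Z^2$, let $\lambda_n=2^{n_1}3^{n_2}$, and for $a\not\equiv0\pmod q$ define
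\begin{equation}
\xi_a=\big(F_1(\lambda_n^{-2}a)\big)_{n\in\Z^2}\in Z,\qquad\eta_a=\big(F_2(\lambda_n^2\bar a)\big)_{n\in\Z^2}\in Z.
\end{equation}
We have $\Lambda_a*\omega(\lambda_n)=\Lambda_{\lambda_n^{-2}a}$.
By \eqref{e:lift}, the law of $(y_am,\xi_a,\eta_a)$ is therefore $A$-invariant, where $a$ is uniformly distributed among the units and $m$ is Haar-random in $M$.
By Proposition~\ref{prop:one}, these laws are tight and every limit $\mu$ has first marginal $m_Y$.

It suffices to show that $\mu$ is the product of its marginals, since the theorem then follows on testing against $f(\pi(y))\xi(0)\eta(0)$.
By Lemma~\ref{lem:three}, we need only check independence in pairs.
By the Stone--Weierstrass theorem, we may use as test functions on $Z$ the monomials in finitely many coordinates and their conjugates.
The values of two such monomials at $\xi_a$ and $\eta_a$ have the form $W_1(a)$ and $W_2(-\bar a)$, where $W_1,W_2$ are functions on $\Z/q\Z$ bounded by $1$.
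Let $e$ be a fixed power of $6$ such that $e\lambda_n^{\pm2}\in\Z$ for all the coordinates $n$ that occur. Then \eqref{e:slow} implies that
\begin{equation}\label{e:slowW}
\frac1q\sum_{a\bmod q}|W_i(a+e)-W_i(a)|\longrightarrow0\qquad(i=1,2).
\end{equation}

\medskip\noindent
\emph{The middle and one end.}
By Proposition~\ref{prop:one}(i), the complex measures $q^{-1}\sum_aW_1(a)\delta_{y_a}$ are tight, and every limit has a bounded density with respect to $m_Y$.
With $u(s)=1+sE_{12}$, formula \eqref{e:lift} gives
\begin{equation}
y_{a+e}=y_a\big(u(e),u(e/q)\big).
\end{equation}
Along a subsequence, $(u(e),u(e/q))$ converges to an element $z\in G_S$ with $z^n\to\infty$.
The limit density is $z$-invariant by \eqref{e:slowW}, and hence constant by \eqref{e:HM}.
Averaging over $M$, we see that the first two coordinates are independent under $\mu$.

For $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we have $\Lambda_aw=\Lambda_{-\bar a}$ and $t^w=t$.
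In view of \eqref{e:weyl}, the same argument applied to $W_2$ shows that the first and third coordinates are independent.

\medskip\noindent
\emph{The two ends.}
Fix a large integer $H$, and let $P$ be the set of pairs of multiples of $e$ in $\{1,\dots,H\}^2$.
Decomposing the real and imaginary parts of $W_1$ and $W_2$ into level sets, we deduce from Theorem~\ref{thm:Sh} that, for large $q$,
\begin{equation}
\frac1{q\,\#P}\sum_{(h_1,h_2)\in P}\ \sum_{a\not\equiv0}W_1(a-h_1)W_2(-\bar a-h_2)=\E W_1\,\E W_2+O\big((\#P)^{-\kappa}\big).
\end{equation}
By \eqref{e:slowW}, the left-hand side is $q^{-1}\sum_{a\not\equiv0}W_1(a)W_2(-\bar a)+o(1)$.
Letting $q\to\infty$ and then $H\to\infty$ shows that the last two coordinates are independent. This completes the proof.
\end{proof}

It remains to translate our theorems into the language of continued fractions.

\begin{proof}[Proof of Corollary~\ref{cor:cf}]
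(i) Given $x\in X$, let $v=(v_1,v_2)$ be the vector of $x$ with $0<v_1\le1$ and $|v_2|$ minimal. Let $v'$ be the vector of $x$ with $|v_2'|<|v_2|$ and $v_1'>0$ minimal. Put $\Psi(x)=\lfloor v_1'/v_1\rfloor$.
Suppose that $x$ has no non-zero vector on the coordinate axes and no vector with first coordinate $1$.
Then $v$ and $v'$ exist and are unique, $v_1'/v_1$ is irrational, and $\Psi$ is constant near $x$. These lattices form a set of full measure.

For $s=\log R$, the point \eqref{e:rational} is the lattice
\begin{equation}
x=\big\{\big(h/R,\,R(ha/q-l)\big)\,:\,h,l\in\Z\big\}.
\end{equation}
Let $R<q/2$ and $r_n\le R<r_{n+1}$, and suppose that $r_n>1$.
By the best approximation property of convergents, $v_1=r_n/R$ and $v_1'=r_{n+1}/R$.
Since $r_{n+1}=a_{n+1}r_n+r_{n-1}$ with $r_{n-1}<r_n$, we get $\Psi(x)=A_R(a/q)$.
The excluded case $r_n=1$ forces $a/q$ to lie within $1/R$ of an integer, and so has probability $O(1/(cR))$.
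The assertion now follows from Corollary~\ref{cor:rational} and the continuous mapping theorem. The common limit law is the image of $m_X$ under $\Psi$.

(ii) Let $\ell(a)$ be the number of convergents of the fractional part of $a/q$ with denominator at most $\sqrt q$.
The symmetry of continuants gives (see \cite[(1.1)]{KL})
\begin{equation}\label{e:halves}
\len(a/q)=\ell(a)+\ell(-\bar a)+O(1).
\end{equation}
Fix $\theta\in\R$ and put
\begin{equation}
F_1(a)=\exp\bigg(i\theta\,\frac{\ell(a)-\frac{6\log2}{\pi^2}\log q}{\sqrt{\log q}}\bigg),\qquad F_2(a)=F_1(-a).
\end{equation}

We check \eqref{e:slow}. Fix $H\ge2$.
The numbers $a/q$ and $(a+1)/q$ have the same convergents with denominator at most $\sqrt q/H$, unless the closed interval between them contains a fraction with denominator at most $2\sqrt q/H$. This excludes $O(q/H^2)$ values of $a$.
Moreover, any real number has $O(\log H)$ convergents with denominator between $\sqrt q/H$ and $\sqrt q$.
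The mean in \eqref{e:slow} is therefore $O(H^{-2}+|\theta|\log H/\sqrt{\log q})$, and \eqref{e:slow} follows because $H$ is arbitrary.

Let $T_q(a)$ denote the normalised length in the statement.
By \eqref{e:halves}, $e^{i\theta T_q(a)}=F_1(a)F_2(\bar a)+o(1)$ uniformly in $a$.
Applying Theorem~\ref{thm:middle} to a bounded continuous function $f$ and to the constant function $1$, we obtain
\begin{equation}
\frac1{q-1}\sum_{a\not\equiv0}e^{i\theta T_q(a)}f(q^{-1/2}\Lambda_a)=\bigg(\frac1{q-1}\sum_{a\not\equiv0}e^{i\theta T_q(a)}\bigg)\int_Xf\,dm_X+o(1).
\end{equation}
By \cite[Theorem A]{KL}, $T_q$ converges in law to a centred Gaussian variable with positive variance.
Both marginals of the pair in the statement are thus tight, and the last formula identifies every limit of its law as the product measure.
\end{proof}

\end{document}
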